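\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}

\newcommand{\ptitle}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vin}{v^{\mathrm{in}}}
\newcommand{\vout}{v^{\mathrm{out}}}
\newcommand{\rest}{\mathrm{rest}}
\newcommand{\md}{\mathrm{mid}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title{Asymmetric Max-Min Diversification:\\ Sublinear Approximation and Superconstant Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

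\begin{document}
\maketitle

\begin{abstract}
In Asymmetric Max-Min Diversification (AMMD) we are given $n$ points whose distances obey the directed triangle inequality, and we must choose $k$ of them so that the smallest distance among the chosen points is as large as possible. Kumpulainen, Adriaens and Tatti gave a $\frac{1}{6k}$-approximation and asked whether a constant factor is achievable.

We give polynomial-time algorithms with guarantees $\Omega(1/(n^{\delta}\sqrt{k}))$, for any fixed $\delta>0$, and $\Omega((k\log n)^{-2/3})$. If a small fraction of the $k$ points may be omitted, the dependence on $k$ disappears. We also show that AMMD is at least as hard to approximate as Directed Feedback Vertex Set. Together with the known hardness of that problem, this answers the constant-factor question in the negative.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many tasks in search, summarization and facility location call for a small set of items of which no two are alike. Max-Min Diversification (MMD) models this with a universe $U$ of $n$ points and a distance function $d$. The goal is a set $S$ of $k$ points maximizing
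\[
\diver(S)=\min_{u,v\in S,\ u\ne v} d(u,v).
\]
For symmetric distances, a greedy algorithm attains half of the optimum, and this is best possible unless $\mathbf{P}=\mathbf{NP}$~\cite{ravi,tamir}.

Travel times and distances in directed networks are usually not symmetric. Kumpulainen, Adriaens and Tatti~\cite{kat} therefore introduced the asymmetric problem, AMMD. They showed that the greedy algorithm has no guarantee for it, and they designed a $\frac{1}{6k}$-approximation. To our knowledge this has remained the best guarantee, and the only known hardness has been the one inherited from MMD. They asked whether a constant-factor approximation exists.

\ptitle{Results and techniques}
Our main result improves the dependence on $k$.

\begin{theorem}
\label{thm:main}
AMMD can be approximated within a factor of
\begin{enumerate}
\item[(a)] $\Omega\big(1/(n^{\delta}\sqrt{k})\big)$ in $n^{\bigO(1/\delta)}$ time, for every fixed $\delta\in(0,1)$;
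\item[(b)] $\Omega\big((k\log n)^{-2/3}\big)$ in polynomial time, by a combinatorial algorithm;
\item[(c)] $1/(6\lceil k/t\rceil+6)$ in $n^{2t+\bigO(1)}$ time, for every fixed integer $t\ge1$.
\end{enumerate}
The first two algorithms are randomized and succeed with high probability. The third is deterministic.
\end{theorem}

Part (a) is the strongest for large $k$. When $k=n^{\Omega(1)}$, it gives $k^{-1/2-\gamma}$ for any fixed $\gamma>0$. Part (b) improves on $\frac1{6k}$ by an unbounded factor as soon as $k$ grows faster than $\log^2n$. For smaller $k$, part (c) improves the leading constant as much as desired.

The factor $\sqrt k$ in (a) arises only because we insist on exactly $k$ points.

\begin{theorem}
\label{thm:bi}
Fix $\delta\in(0,1)$. Given $\epsilon\in(0,1)$ and an AMMD instance with optimum $R^*$, we can find at least $(1-\epsilon)k-1$ points with pairwise distances at least $\epsilon R^*/(6n^{\delta})$, in $n^{\bigO(1/\delta)}$ time and with high probability.
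\end{theorem}

In the other direction, we reduce Directed Feedback Vertex Set to AMMD with no loss in the approximation factor (Theorem~\ref{thm:hard}). By a recent result on that problem~\cite{openai}, AMMD has no constant-factor approximation unless $\mathbf{P}=\mathbf{NP}$. Our upper and lower bounds do not match, and the optimal factor remains open.

Our algorithms begin with the clustering step of~\cite{kat}. It produces a digraph with $k$ hidden vertices that are more than $L$ edges apart. Any independent set of size $k$ in this digraph is a $\frac{1}{3L}$-approximation. The algorithm of~\cite{kat} takes $L=2k$, so that a single long path supplies all $k$ vertices. We observe that one long path can be chosen to have no edges to or from the hidden solution. This path supplies about $L/2$ \emph{extra} vertices, so we can afford to lose $L/2$ vertices elsewhere. We then give two subroutines with small loss. The first makes random cuts and loses $\bigO(k^2\log^2 n/L^2)$ vertices. The second rounds a linear program and loses about $n^\delta k/L$.

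\ptitle{Roadmap}
Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:hard} states the hardness result. The algorithms are developed in Section~\ref{sec:algo}, and Section~\ref{sec:concl} lists open problems. Three short proofs are deferred to the Appendix.

\section{Related Work}
\label{sec:related}

\ptitle{MMD and AMMD}
The $\frac12$-approximation for MMD is due to Tamir~\cite{tamir} and Ravi et al.~\cite{ravi}. Recent work on fairness constraints~\cite{mns,mtw} also concerns symmetric distances. The closest work to ours is~\cite{kat}. We take three ideas from it: the clustering step, the use of maximum antichains, and the selection of every second vertex of a chordless path. Katsikarelis et al.~\cite{klp} study scattered sets in undirected graphs, where they fix the distance and approximate the number of vertices.

\ptitle{Directed multicut}
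Section~\ref{sec:cuts} separates distant pairs by deleting a distance layer between them, as in the multicut algorithms of Cheriyan et al.~\cite{ckr} and Gupta~\cite{gupta}. Charging a vertex to the reachability it loses on one side of the cut follows Gupta. General bounds for directed multicut are polynomial in $n$; see Bodwin and Samborska~\cite{bs} for a flow-cut gap of $n^{1/3+o(1)}$. Our analysis is polynomial in $k$ and $\log n$, because we may stop as soon as we see $k$ independent vertices.

\ptitle{Relaxations and random shifts}
Section~\ref{sec:lp} uses the Sherali--Adams hierarchy~\cite{sa}. Its rounding uses a smoothed form of clustering with exponentially distributed shifts. Lemma~\ref{lem:shifts} is essentially the overlap bound of Miller et al.~\cite{mpvx}.

\ptitle{Feedback vertex sets}
Directed Feedback Vertex Set (DFVS) asks for the fewest vertices whose removal makes a digraph acyclic. It has an $\bigO(\log n\log\log n)$-approximation~\cite{even,seymour}. Every constant factor is hard under the Unique Games Conjecture~\cite{ghmrc,svensson}. A 2026 preprint~\cite[Theorem~1.1]{openai} proves that for every fixed $A\ge1$ it is $\mathbf{NP}$-hard to approximate DFVS within factor $A$ on unweighted digraphs.

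\section{Notation and Preliminaries}
\label{sec:prelim}

\ptitle{Graphs}
Our digraphs have no loops. The length of a walk is its number of edges, and $\dist(u,v)$ is the length of a shortest path from $u$ to $v$. Two vertices are \emph{neighbors} if an edge joins them in either direction. A set is \emph{independent} if it contains no two neighbors. We write $G[W]$ for the subgraph induced by $W$.

\ptitle{AMMD problem}
The distances satisfy $d(u,u)=0$, $d(u,v)\ge0$ and $d(u,v)\le d(u,w)+d(w,v)$.

\begin{prob}[AMMD]
Given $(U,d)$ with $|U|=n$ and an integer $2\le k\le n$, find $O\subseteq U$ of size $k$ that maximizes $\diver(O)$.
\end{prob}

We denote the optimum by $R^*$. We assume $R^*>0$, since otherwise every $k$-set is optimal.

\ptitle{Antichains and scattered sets}
An \emph{antichain} is a vertex set in which no vertex can reach another. Antichains are independent, and a maximum antichain can be found in polynomial time by bipartite matching~\cite{fulkerson}. We call a set $S$ \emph{$L$-scattered} if no walk of length $1,\dots,L$ both starts and ends in $S$. Such a set stays $L$-scattered in every induced subgraph containing it.

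The next lemma restates the clustering step of~\cite{kat}. Given $R>0$, let $U'\subseteq U$ be a maximal set in which $\max\{d(u,v),d(v,u)\}\ge R/3$ for all $u\ne v$. Let $G_R$ be the digraph on $U'$ with an edge $uv$ whenever $u\neq v$ and $d(u,v)<R/(3L)$.

\begin{lemma}
\label{lem:cluster}
The digraph $G_R$ has no cycle of length at most $L$, and its independent sets have pairwise distances at least $R/(3L)$. If $R=R^*$, then $G_R$ has an $L$-scattered set of size $k$.
\end{lemma}

\begin{proof}
A walk of length at most $L$ from $u$ to $v$ implies $d(u,v)<R/3$. Two vertices on a cycle of length at most $L$ would therefore contradict the choice of $U'$. The second claim holds by definition.

By maximality, each point $o$ of an optimal solution has a point $c(o)\in U'$ at distance less than $R^*/3$ in both directions. For $o\ne o'$, the triangle inequality gives $d(c(o),c(o'))>R^*/3$. So the points $c(o)$ are distinct, and no walk of length at most $L$ joins two of them. Short closed walks were excluded above.
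\end{proof}

\section{Hardness of approximation}
\label{sec:hard}

An independent set can encode a topological order of an acyclic subgraph. If we first stretch every vertex into a path of $L$ vertices, then removing whole paths gives a scattered set. This leads to the following theorem, which is proved in the Appendix.

\begin{theorem}
\label{thm:hard}
Let $L\ge2$ be an integer. An $L$-approximation for DFVS on $N$ vertices can be computed in time polynomial in $N$ and $L$, using $N$ calls to a $\frac1L$-approximation for AMMD on $(NL)^2$ points.
\end{theorem}

Combining this with the hardness of DFVS~\cite{openai} gives the following.

\begin{corollary}
Unless $\mathbf{P}=\mathbf{NP}$, no polynomial-time algorithm approximates AMMD within any constant factor.
\end{corollary}

Without~\cite{openai}, the corollary follows from~\cite{ghmrc,svensson} under the Unique Games Conjecture.

\section{Path-and-remainder method}
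\label{sec:algo}

Section~\ref{sec:path} shows that it suffices to find an independent set of size slightly below $k$. Sections~\ref{sec:cuts} and~\ref{sec:lp} give two ways of finding one, and can be read independently.

\subsection{Recovering lost points from a path}
\label{sec:path}

Let $L\ge4$, and let $G$ have no cycle of length at most $L$. For each pair with $\dist(u,v)=L-3$, fix a shortest path from $u$ to $v$. Let $I_{uv}$ consist of every second vertex of this path, starting with $u$. The path has no forward chord because it is shortest, and no backward chord because $G$ has no short cycle. Hence $I_{uv}$ is independent, and $|I_{uv}|\ge L/2-1$. Let $H_{uv}$ be obtained from $G$ by removing $I_{uv}$ and all its neighbors.

\begin{lemma}
\label{lem:path}
If $S$ is $L$-scattered in $G$, then $S$ is an antichain or is contained in some $H_{uv}$.
\end{lemma}

\begin{proof}
Suppose $S$ is not an antichain. Let $v_0,\dots,v_m$ be a shortest walk of positive length with both ends in $S$, so $m>L$. The part from $u=v_2$ to $v=v_{L-1}$ is a shortest path, and we may replace it by the path fixed for this pair. Let $2\le i\le L-1$, so that $i\le m-2$. If $v_i$ were in $S$ or had a neighbor in $S$, there would be a shorter walk of positive length with both ends in $S$.
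\end{proof}

Algorithm~\ref{alg:main} tries all pairs and runs a subroutine \textsc{Sub} on the remainder.

\begin{algorithm}[ht]
\caption{Path-and-remainder method.}
\label{alg:main}
\begin{algorithmic}[1]
\Require space $(U,d)$, integers $k$ and $L\ge4$, subroutine \textsc{Sub}.
\ForAll{positive values $R$ taken by $d$}
\State Construct $G_R$ and record a maximum antichain of it.
\ForAll{pairs $(u,v)$ with $\dist(u,v)=L-3$ in $G_R$}
\State Record $I_{uv}\cup\textsc{Sub}(H_{uv})$.
\EndFor
\EndFor
\Ensure take $k$ points from each recorded set of size at least $k$, and return the best such $k$-set.
\end{algorithmic}
\end{algorithm}

Lemmas~\ref{lem:cluster} and~\ref{lem:path} give the following.

\begin{corollary}
\label{cor:frame}
Suppose \textsc{Sub} returns an independent set of size at least $k-L/2+1$ whenever its input has an $L$-scattered set of size $k$ and no cycle of length at most $L$. Then Algorithm~\ref{alg:main} is a $\frac{1}{3L}$-approximation.
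\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $L=2\lceil k/t\rceil+2$. Apply Lemma~\ref{lem:path} again inside $H_{uv}$, and continue to depth $t$, trying all pairs at each step. On the branch that retains the scattered set, either some remainder has an antichain of size $k$, or we collect $t$ sets $I_{uv}$. Their union is independent and has size at least $t(L/2-1)\ge k$.
\end{proof}

\subsection{Combinatorial approach based on random cuts}
\label{sec:cuts}

Our first subroutine deletes vertices until no path joins two vertices that were originally far apart. The surviving part of the scattered set is then an antichain.

\begin{prop}
\label{prop:cuts}
Let $5\le L\le5k$. Let $H$ be a digraph on at most $n$ vertices with an $L$-scattered set of size $k$ and no cycle of length at most $L$. In polynomial time we can find, with high probability, an independent set of size at least $k-\bigO(k^2\log^2n/L^2)$.
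\end{prop}

Set $\ell=\lfloor L/5\rfloor$ and $m=\lceil2k/\ell\rceil$. A \emph{segment} is a chordless path on $\ell$ vertices. We write $P\Rightarrow P'$ if the segments share a vertex or some edge leads from $P$ to $P'$. The following is an algorithmic form of the Motzkin--Straus inequality~\cite{ms}; the proof is in the Appendix.

\begin{lemma}
\label{lem:dense}
Given a probability distribution on a list of segments, in polynomial time we can either find an independent set of size $k$, or conclude that $\Pr[P\Rightarrow P']\ge\frac1{2m}$ for independent samples $P,P'$.
\end{lemma}

\ptitle{The algorithm}
We maintain the set $W$ of surviving vertices. Reachability refers to $H[W]$, whereas $\dist$ always refers to the original graph $H$. A \emph{demand} is a pair $e=(u,v)$ such that $u$ reaches $v$ and $\dist(u,v)>L$. It \emph{exposes} $w$ if $u$ reaches $w$, $w$ reaches $v$, and $2\ell\le\dist(u,w)<3\ell$. Let $\mathcal D_w$ be the set of demands exposing $w$.

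Fix $w$. For $e=(u,v)\in\mathcal D_w$ we define two sets.
\begin{itemize}
\item $A_e$ contains each vertex $a$ such that $\dist(u,a)=\ell$, $a$ reaches $w$, and there is a path from $u$ to $a$ inside $\{z\in W:\dist(u,z)\le\ell\}$. The last $\ell$ vertices of a shortest such path form a segment $P_{e,a}$.
\item $B_e$ contains each vertex $b$ such that $\dist(b,v)=\ell$, $w$ reaches $b$, and there is a path from $b$ to $v$ inside $\{z\in W:\dist(z,v)\le\ell\}$. The first $\ell$ vertices of a shortest such path form a segment $P_{e,b}$.
\end{itemize}
Both sets are nonempty, because $\dist(u,w)$ and $\dist(w,v)$ exceed $\ell$. The paths are chordless for the same reasons as in Section~\ref{sec:path}. The sets $\mathcal D_w$, $A_e$ and $B_e$ can only shrink when $W$ shrinks.

Let $r$ be uniform in $\{2\ell,\dots,3\ell-1\}$. We say that $e$ has \emph{type A} if $\Pr[r\le\dist(u,w)]\ge\frac12$. Otherwise it has \emph{type B}, and then $\Pr[r\ge\dist(u,w)]\ge\frac12$. Let $\mathcal C\subseteq\mathcal D_w$ consist of the demands of the more frequent type. We define a distribution $\pi_w$ on segments: choose $e\in\mathcal C$ uniformly, choose a uniform vertex of $A_e$ (for type A) or of $B_e$ (for type B), and take its segment.

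\begin{algorithm}[ht]
\caption{\textsc{Cut}$(H)$, the combinatorial subroutine.}
\label{alg:cut}
\begin{algorithmic}[1]
\State $W\gets V(H)$.
\While{there is a demand}
\State Apply Lemma~\ref{lem:dense} to each $\pi_w$ with $\mathcal D_w\neq\emptyset$. If it finds an independent $k$-set, return it.
\State Choose a demand $(u,v)$ and $r\in\{2\ell,\dots,3\ell-1\}$, uniformly and independently.
\State Delete all $z$ with $\dist(u,z)=r$ that lie on a walk from $u$ to $v$ in $H[W]$.
\EndWhile
\Ensure a maximum antichain of $H[W]$.
\end{algorithmic}
\end{algorithm}

Along an edge, $\dist(u,\cdot)$ grows by at most one. So each iteration of Algorithm~\ref{alg:cut} destroys the chosen demand, and there are at most $n^2$ iterations.

\begin{lemma}
\label{lem:delete}
Each vertex $w$ is deleted with probability $\bigO(m\log^2n/\ell)$.
\end{lemma}

\begin{proof}
Suppose the chosen demand $e=(u,v)$ exposes $w$, and let $e'\in\mathcal D_w$.

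First let $r\le\dist(u,w)$, and suppose $P_{e,a}\Rightarrow P_{e',a'}$ with $a\in A_e$ and $a'\in A_{e'}$. Then $u$ reaches $a'$ and $\dist(u,a')\le\ell+1+(\ell-1)\le r$. Every path from $a'$ to $w$ thus contains a vertex $z$ with $\dist(u,z)=r$. This vertex lies on a walk from $u$ to $v$ and is deleted. So $a'$ leaves $A_{e'}$.

Next let $r\ge\dist(u,w)$, and suppose $P_{e',b'}\Rightarrow P_{e,b}$ with $b\in B_e$ and $b'\in B_{e'}$. Then $b'$ reaches $v$ and $\dist(b',v)\le2\ell$, so $\dist(u,b')>L-2\ell>r$. Every path from $w$ to $b'$ loses a vertex, and $b'$ leaves $B_{e'}$.

Now consider the nonincreasing potential
\[
\Phi=\sum_{e'\in\mathcal D_w}\big(1+\ln|A_{e'}|+\ln|B_{e'}|\big)\le|\mathcal D_w|(1+2\ln n).
\]
If $A_{e'}$ or $B_{e'}$ loses a fraction $\theta$ of its vertices, the contribution of $e'$ falls by at least $\theta$. This also holds if $e'$ leaves $\mathcal D_w$.

Condition on the history and on $e\in\mathcal D_w$. With probability at least $\frac12$ we have $e\in\mathcal C$, and then $e$ is uniform in $\mathcal C$. For each such $e$, the radius falls on the side given by its type with probability at least $\frac12$. By Lemma~\ref{lem:dense} and the two cases above, the expected decrease of $\Phi$ is at least
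\[
\frac12\cdot\frac12\cdot\frac{|\mathcal C|}{2m}\ge\frac{|\mathcal D_w|}{16m}\ge\frac{\Phi}{16m(1+2\ln n)}.
\]
Since $\Phi\ge1$, the quantity $\ln(1+\Phi)$ falls by $\Omega(1/(m\log n))$ in expectation. It is nonnegative and starts at $\bigO(\log n)$. So the expected number of chosen demands that expose $w$ is $\bigO(m\log^2n)$. Each of them deletes $w$ with probability $1/\ell$, and no other demand can delete $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cuts}]
If Algorithm~\ref{alg:cut} stops early, we are done. Otherwise no demand remains, so the surviving vertices of the scattered set form an antichain of $H[W]$. We have $m/\ell=\bigO(k/L^2)$. By Lemma~\ref{lem:delete} and Markov's inequality, with probability at least $\frac12$ only $\bigO(k^2\log^2n/L^2)$ vertices of the scattered set are deleted. We repeat the algorithm and keep the largest output.
\end{proof}

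\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $L=\lceil C(k\log n)^{2/3}\rceil$ for a large constant $C$. If $L\le5k$, the loss in Proposition~\ref{prop:cuts} is at most $L/2-1$, and Corollary~\ref{cor:frame} applies. If $L>5k$, the corollary applies with a subroutine that returns the empty set.
\end{proof}

\subsection{Refined approach: linear programming and thresholds}
\label{sec:lp}

Our second subroutine has a loss that is linear in $k/L$.

\begin{prop}
\label{prop:lp}
Fix $\delta\in(0,1)$. Let $H$ be a digraph on at most $n$ vertices with an $L$-scattered set of size $k$. In $n^{\bigO(1/\delta)}$ time we can find, with high probability, an independent set of size at least $k-n^{\delta}k/L-1$.
\end{prop}

We may assume that $n$ is large in terms of $\delta$, since otherwise exhaustive search suffices. We may also assume $L\le n$, since otherwise the scattered set is an antichain. Let $K$ be the smallest even integer with $K\ge n^{\delta/7}$, and let $T=\lceil21/\delta\rceil$. Then $K^6\le n^\delta$ and $K^T\ge n^3$. We round $L$ down to a power of $K$. For the new $L$, it suffices to bound the loss by $K^5k/L+1$.

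\ptitle{Ports and thresholds}
Give each vertex $v$ three \emph{ports} $\vin$, $v^0$ and $\vout$. Let $\Pi$ consist of these ports and two more, $\bot$ and $\top$. A function $f:\Pi\to\mathbb R$ is \emph{monotone} if
\[
f(\bot)\le f(p)\le f(\top),\qquad f(v^0)\le f(\vin),\qquad f(v^0)\le f(\vout),\qquad f(\vin)\le f(u^{\mathrm{out}})
\]
for all ports $p$, vertices $v$ and edges $uv$. The \emph{gain} and the \emph{climb} of $f$ at $v$ are
\[
g_v(f)=f(\vin)-f(v^0),\qquad h_v(f)=f(\vout)-f(v^0).
\]
For monotone $f$, the set $I_\theta=\{v: f(\vout)\le\theta<f(\vin)\}$ is independent for every threshold $\theta$. Indeed, an edge $uv$ inside it would give $\theta<f(\vin)\le f(u^{\mathrm{out}})\le\theta$. Integrating over $\theta$ yields
\begin{equation}
\label{eq:threshold}
\big(f(\top)-f(\bot)\big)\max_\theta|I_\theta|\ \ge\ \sum_v\max\{g_v(f)-h_v(f),0\}.
\end{equation}

\ptitle{The linear program}
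A \emph{labeling} is a monotone function $\varphi:\Pi\to\{0,\dots,L\}$ with $g_v(\varphi)\in\{0,L\}$ and $h_v(\varphi)\in\{0,1\}$ for all $v$. Each of these constraints involves two ports.

An $L$-scattered set $S$ gives a labeling whose gain is $L$ exactly on $S$. To see this, let $\lambda(v)$ be the least length of a path from $S$ to $v$, and put
\[
\big(\varphi(\vin),\varphi(v^0),\varphi(\vout)\big)=
\begin{cases}
(L,0,0)&\text{if }v\in S,\\
\big(\min\{L,\lambda(v)-1\},\ \min\{L,\lambda(v)-1\},\ \min\{L,\lambda(v)\}\big)&\text{if }v\notin S,
\end{cases}
\]
with $\varphi(\bot)=0$ and $\varphi(\top)=L$. Consider an edge $uv$. If $v\notin S$, then $\lambda(v)-1\le\lambda(u)$. If $v\in S$, then $\lambda(u)\ge L$. In both cases $\varphi(\vin)\le\varphi(u^{\mathrm{out}})$.

We solve the Sherali--Adams relaxation of these constraints. For each set of at most $T+3$ ports, it has a probability distribution on the assignments of labels that satisfy all constraints within the set. These \emph{local distributions} must agree on intersections. We write $x_v$ for the local probability that $g_v(\varphi)=L$, and we require $\sum_vx_v=k$. This linear program is feasible and has size $n^{\bigO(T)}$.

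Below, a bar denotes a mean under the local distributions. The symbols $\E$ and $\Pr$ refer to the randomness of our algorithm.

The mean labeling $\bar\varphi$ has gain $Lx_v$ and climb at most $1$. If $x_v$ is much smaller than $1/L$, the climb may cancel the whole gain in~\eqref{eq:threshold}. We will replace $\bar\varphi$ by a random monotone function with the same expectation. Almost all of its climb at $v$ will occur on an event that carries little of the gain.

\ptitle{Profiles}
A \emph{profile} with centers $c_1,\dots,c_j\in\Pi$ is an expression
\[
\psi(p)=F\big(\varphi(p);\varphi(c_1),\dots,\varphi(c_j)\big),
\]
where $F$ is integer-valued and grows by $0$ or $1$ when its first argument grows by $1$. It has \emph{range} $N$ if $F(L;\cdot)-F(0;\cdot)\le N$ always. Our profiles have at most $T$ centers. Consequently $\bar\psi$ is well defined and monotone, and
\begin{equation}
\label{eq:profile}
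g_v(\bar\psi)\le Nx_v,\qquad h_v(\bar\psi)\le1.
\end{equation}
Moreover $\rho(p,q)=\overline{|\psi(p)-\psi(q)|}$ is a symmetric pseudometric on $\Pi$, with $\rho(v^0,\vin)=g_v(\bar\psi)$ and $\rho(v^0,\vout)=h_v(\bar\psi)$.

Suppose $N>K^4$ is a power of $K$, and let $w=N/(2K)$, an integer. For a port $c$, write $\Delta(p)=\psi(p)-\psi(c)$. We define four profiles that have $c$ as an additional center:
\[
\psi_c^+=\max\{\Delta,0\},\quad \psi_c^-=\min\{\Delta,0\},\quad
\psi_c^{\md}=\max\{-w,\min\{\Delta,w\}\},\quad \psi_c^{\rest}=\Delta-\psi_c^{\md}.
\]
The profile $\psi_c^{\md}$ has range $N/K$, and the other three have range $N$. The mean of each has climb at most $h_v(\bar\psi)$ at $v$. We also have
\begin{equation}
\label{eq:split}
\bar\psi_c^++\bar\psi_c^-=\bar\psi_c^{\md}+\bar\psi_c^{\rest}=\bar\psi-\bar\psi(c),\qquad \bar\psi_c^+-\bar\psi_c^-=\rho(c,\cdot).
\end{equation}
Finally, $\psi_c^{\rest}$ can climb at $v$ only if $|\Delta(v^0)|\ge w$. Markov's inequality gives
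\begin{equation}
\label{eq:rest}
h_v(\bar\psi_c^{\rest})\le\rho(c,v^0)/w.
\end{equation}
So, near $c$, the profile splits into a part with small climb and a part with small range. We round the parts recursively and then blend the results obtained for different centers.

\ptitle{The rounding}
The procedure $\textsc{Round}(\psi,N,a,i)$ takes a profile of range $N$, an allowed deviation $a>0$, and a depth $i$. It uses two devices.

The first limits the number of centers that matter at a port. Let $\tau=8Ka$. Given shifts $s_c\ge0$, the \emph{score} of $c$ at $p$ is $s_c-\rho(c,p)/\tau$. We call $c$ \emph{relevant} at $p$ if its score is within $3\ln n$ of the largest score at $p$. The next lemma is proved in the Appendix.

\begin{lemma}
\label{lem:shifts}
In expected polynomial time we can find shifts such that every port $p$ has at most $\lceil5\ln n\rceil$ relevant centers, each satisfying $\rho(c,p)\le9\tau\ln^2n$.
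\end{lemma}

The second device is a staircase. Divide the real line into intervals of length $a/4$, one of them starting at $0$. Let $\sigma$ be the continuous function with $\sigma(0)=0$ that has slope $K$ on the first $1/K$ fraction of each interval and slope $0$ elsewhere. For $\xi$ uniform in $[0,a/4)$, put $\sigma_\xi(y)=\sigma(y+\xi)-\sigma(\xi)$. This function is nondecreasing. Since $\sigma(y)-y$ is periodic with values in $[0,a/4]$, for $y\le y'$ we have
\begin{equation}
\label{eq:stair}
\E\,\sigma_\xi(y)=y,\qquad|\sigma_\xi(y)-y|\le\frac a4,\qquad
\Pr[\sigma_\xi(y')>\sigma_\xi(y)]\le\frac1K+\frac{4(y'-y)}{a}.
\end{equation}

The procedure is given in Algorithm~\ref{alg:round}. All recursive calls and random choices are independent, and operations on functions are applied port by port.

\begin{algorithm}[ht]
\caption{$\textsc{Round}(\psi,N,a,i)$, returns a random function $Q:\Pi\to\mathbb R$.}
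\label{alg:round}
\begin{algorithmic}[1]
\If{$i=0$ or $N\le K^4$}
\State \Return $Q=a\lfloor\bar\psi/a+\zeta\rfloor$, with a single $\zeta$ uniform in $[0,1)$.
\EndIf
\State Choose shifts $s_c$ by Lemma~\ref{lem:shifts}.
\ForAll{$c\in\Pi$}
\State $Q_c^{\rest}\gets\textsc{Round}(\psi_c^{\rest},N,a/K,i-1)$.
\State $Q_c^{\md}\gets\textsc{Round}(\psi_c^{\md},N/K,a/K,i-1)$, and $Z_c\gets\sigma_{\xi_c}(Q_c^{\md})$ for a fresh $\xi_c$.
\State $X_c\gets\bar\psi(c)+Q_c^{\rest}+Z_c$.
\For{$j=1,2$}
\State $Q_c^{+,j}\gets\textsc{Round}(\psi_c^+,N,a,i-1)$ and $Q_c^{-,j}\gets\textsc{Round}(\psi_c^-,N,a,i-1)$.
\State $Y_c^j\gets\bar\psi(c)+Q_c^{+,j}+Q_c^{-,j}$ and $\alpha_c^j\gets s_c-(Q_c^{+,j}-Q_c^{-,j})/\tau$.
\EndFor
\EndFor
\State $\chi_c^j\gets\exp(\alpha_c^j)\big/\sum_{c'}\exp(\alpha_{c'}^j)$ for all $c$ and $j$.
\State \Return $Q=\sum_c\chi_c^1\big((1-\frac2K)X_c+\frac1KY_c^2\big)+\sum_c\chi_c^2\,\frac1KY_c^1$.\label{line:blend}
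\end{algorithmic}
\end{algorithm}

The main terms in line~\ref{line:blend} are the $X_c$. The small terms $Y_c^j$ compensate for changes in the weights $\chi_c^j$ and keep $Q$ monotone. We use two copies so that each weight is independent of the value it multiplies.

We consider the call $\textsc{Round}(\varphi,L,L/K^4,T)$ and all the calls below it. In each of them, $N\le L$ is a power of $K$ and the profile has at most $T-i$ centers.

\begin{lemma}
\label{lem:monotone}
The output $Q$ is monotone, $|Q-\bar\psi|\le a$ always, and $\E Q=\bar\psi$.
\end{lemma}

\begin{proof}
The claims are clear in the base case, and we continue by induction. By~\eqref{eq:split} and~\eqref{eq:stair}, each $X_c$ and $Y_c^j$ has expectation $\bar\psi$, and
\[
|X_c-\bar\psi|\le\frac a4+\frac{2a}K\le\frac a2,\qquad|Y_c^j-\bar\psi|\le2a.
\]
Hence $|Q-\bar\psi|\le a/2+4a/K\le a$. The weights $\chi^1$ are independent of all $X_c$ and $Y_c^2$, and the weights $\chi^2$ are independent of all $Y_c^1$. Both families of weights sum to one, so $\E Q=\bar\psi$.

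Call the six functions $Q_c^{\rest}$, $Z_c$, $Q_c^{\pm,1}$, $Q_c^{\pm,2}$ the \emph{inputs} of center $c$. They are all monotone. The value $Q(p)$ is a smooth function of the vector of all inputs at $p$, and this function does not depend on $p$. We bound its partial derivatives on the line segment between the input vectors of any two ports.

By convexity, at any point of such a segment all $X_c$ and $Y_c^j$ are within $2a$ of one common number. Also $|\alpha_c^1-\alpha_c^2|\le4a/\tau=1/(2K)$, so $\chi_c^1$ and $\chi_c^2$ differ by a factor of at most $e^{1/K}\le2$.

The input $Q_c^{\pm,j}$ affects $Q$ in two ways. Through $Y_c^j$, it contributes $\chi_c^{3-j}/K$ to the derivative. Through $\alpha_c^j$, it changes a weighted average $\sum_{c'}\chi_{c'}^jV_{c'}$ whose values $V_{c'}$ differ by at most $4a$. The derivative of this average with respect to $\alpha_c^j$ is $\chi_c^j(V_c-\sum_{c'}\chi_{c'}^jV_{c'})$. So the second contribution has absolute value at most $4a\chi_c^j/\tau=\chi_c^j/(2K)$. Therefore
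\begin{equation}
\label{eq:partial}
0\le\frac{\partial Q}{\partial Q_c^{\pm,j}}\le\frac3K\chi_c^1,\qquad
0\le\frac{\partial Q}{\partial Q_c^{\rest}}=\frac{\partial Q}{\partial Z_c}\le\chi_c^1.
\end{equation}
All derivatives are nonnegative, so $Q$ inherits monotonicity from the inputs.
\end{proof}

The next lemma separates the gain from the climb. We call a vertex $v$ \emph{tame} for a call if $h_v(\bar\psi)\le aK^4/N$. Let $b=6\lceil5\ln n\rceil$ and $\Gamma=15b^2$.

\begin{lemma}
\label{lem:separate}
If $v$ is tame for $\textsc{Round}(\psi,N,a,i)$, then there is an event $B$, determined by the randomness of this call, such that
\begin{align}
\Pr[B]&\le\Gamma^iK^4/N,\label{eq:prob}\\
\E[h_v(Q)\one_{\neg B}]&\le\Gamma^i/n,\label{eq:climb}\\
\E[g_v(Q)\one_B]&\le\Gamma^i\big(K^4x_v+K^{2-i/2}\sqrt a\big).\label{eq:gain}
\end{align}
\end{lemma}

\begin{proof}
\emph{Base case.} Let $B$ be the event $h_v(Q)>0$. Then $\Pr[B]\le h_v(\bar\psi)/a\le K^4/N$, and~\eqref{eq:climb} is trivial. We have $\E g_v(Q)\le Nx_v$, which proves~\eqref{eq:gain} if $N\le K^4$. If $i=0$, we also use $g_v(Q)\le Nx_v+a$ and get
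\[
\E[g_v(Q)\one_B]\le\min\{N,\ K^4x_v+aK^4/N\}\le K^4x_v+\sqrt{N\cdot aK^4/N}=K^4x_v+K^2\sqrt a.
\]

\emph{The event in the inductive step.} Condition on the shifts. Call an input relevant if its center is relevant at $v^0$. There are at most $b$ relevant inputs.

If $c$ is relevant at $v^0$, then $v$ is tame for all six calls made for $c$. For $\psi_c^\pm$ and $\psi_c^{\md}$, this holds because the ratio $a/N$ is unchanged and the climb has not grown. For $\psi_c^{\rest}$, inequality~\eqref{eq:rest} and Lemma~\ref{lem:shifts} give
\[
h_v(\bar\psi_c^{\rest})\le\frac{9\tau\ln^2n}{w}=\frac{144K^2a\ln^2n}{N}\le\frac{(a/K)K^4}{N}.
\]
So induction supplies an event $B(y)$ for the output $y$ of each of these calls.

For the input $Z_c$, let $B(Z_c)$ be the event that $B(Q_c^{\md})$ occurs and $h_v(Z_c)>0$. The smaller range of $\psi_c^{\md}$ costs a factor $K$ in~\eqref{eq:prob}, and the staircase recovers it. Indeed, by~\eqref{eq:stair},
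\[
\Pr[B(Z_c)]\le\frac1K\Pr[B(Q_c^{\md})]+\frac4a\E h_v(Q_c^{\md})\le5\Gamma^{i-1}K^4/N.
\]
Averaging over $\xi_c$ also shows that
\[
\E[g_v(Z_c)\one_{B(Z_c)}]\le\E[g_v(Q_c^{\md})\one_{B(Q_c^{\md})}],\qquad
\E[h_v(Z_c)\one_{\neg B(Z_c)}]=\E[h_v(Q_c^{\md})\one_{\neg B(Q_c^{\md})}].
\]
Let $B$ be the union of the events $B(y)$ over the relevant inputs $y$. Then
\begin{equation}
\label{eq:union}
\Pr[B]\le\sum_{y\text{ relevant}}\Pr[B(y)]\le5b\,\Gamma^{i-1}K^4/N,
\end{equation}
which proves~\eqref{eq:prob}.

\emph{Only relevant inputs matter.} Let $q\in\{\vin,\vout\}$ satisfy $\rho(v^0,q)\le a$. On the segment between the input vectors of $v^0$ and $q$, each $\alpha_c^1$ is within $3a/\tau\le\frac12$ of the score of $c$ at $v^0$. So $\chi_c^1\le3n^{-3}$ there, unless $c$ is relevant. By~\eqref{eq:partial},
\begin{equation}
\label{eq:lip}
Q(q)-Q(v^0)\le\sum_y\kappa_y\big(y(q)-y(v^0)\big),
\end{equation}
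where the sum is over all inputs. Here $\kappa_y=1$ for relevant $Q_c^{\rest}$ and $Z_c$, $\kappa_y=3/K$ for relevant $Q_c^{\pm,j}$, and $\kappa_y=3n^{-3}$ for the remaining inputs. The coefficients of the remaining inputs sum to at most $1/n$.

\emph{The climb.} Since $v$ is tame and $N>K^4$, we have $\rho(v^0,\vout)\le a$. So~\eqref{eq:lip} applies to $q=\vout$. Each input has expected climb at most $1$ by~\eqref{eq:profile}. Induction now gives $\E[h_v(Q)\one_{\neg B}]\le b\,\Gamma^{i-1}/n+1/n$, which proves~\eqref{eq:climb}.

\emph{The gain.} If $g_v(\bar\psi)>a$, then $g_v(Q)\le g_v(\bar\psi)+2a\le3Nx_v$ always, and~\eqref{eq:gain} follows from~\eqref{eq:union}.

Otherwise~\eqref{eq:lip} applies to $q=\vin$. Each input has expected gain at most $Nx_v$. So the inputs that are not relevant contribute at most $Nx_v/n\le x_v$ in total. A relevant input $y$ is independent of $B(y')$ for $y'\ne y$. Let $a_y$ be the deviation parameter of its call. By induction and~\eqref{eq:union},
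\begin{align*}
\E[g_v(y)\one_B]&\le\E[g_v(y)\one_{B(y)}]+Nx_v\sum_{y'\ne y}\Pr[B(y')]\\
&\le\Gamma^{i-1}\big((1+5b)K^4x_v+K^{2-(i-1)/2}\sqrt{a_y}\big).
\end{align*}
The pair $(\kappa_y,a_y)$ is either $(1,a/K)$ or $(3/K,a)$. In both cases $\kappa_y\le1$ and $\kappa_y\sqrt{a_y}\le\sqrt{a/K}$. Summing over the inputs,
\[
\E[g_v(Q)\one_B]\le x_v+b\,\Gamma^{i-1}\big((1+5b)K^4x_v+K^{2-i/2}\sqrt a\big),
\]
which implies~\eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
Let $Q=\textsc{Round}(\varphi,L,L/K^4,T)$. Every vertex is tame for this call, and the last term in the parentheses of~\eqref{eq:gain} is $K^{-T/2}\sqrt L\le1/n$. Let $M$ be the right-hand side of~\eqref{eq:threshold} for $f=Q$, and let $B_v$ be the event given by Lemma~\ref{lem:separate} for $v$. Since $\E g_v(Q)=Lx_v$,
\[
\E M\ge\sum_v\E\big[(g_v(Q)-h_v(Q))\one_{\neg B_v}\big]\ge Lk-\Gamma^T(K^4k+2)\ge Lk-K^5k.
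\]
The last step holds for large $n$, because $\Gamma^T$ is polylogarithmic in $n$.

Put $k_0=k-K^5k/L-1$. We may assume $k_0>0$. The quantity $D=Q(\top)-Q(\bot)$ satisfies $0\le D\le3L$ and $\E D\le L$. Hence $\E[M-k_0D]\ge L$, while $M\le nD\le3nL$. It follows that $M-k_0D\ge L/2$ with probability at least $\frac1{6n}$. In that case~\eqref{eq:threshold} gives an independent set $I_\theta$ of size greater than $k_0$. We find it by trying the $\bigO(n)$ values of $Q$ as thresholds. Repeating the rounding $n^2$ times gives success with high probability.
\end{proof}

\ptitle{Time complexity}
There are $n^{\bigO(T)}$ calls to \textsc{Round}. Each computes polynomially many local means, each a sum of $n^{\bigO(T)}$ terms. Together with the linear program, this takes $n^{\bigO(1/\delta)}$ time.

Finite precision is enough. Apart from the floors in the base case, all operations have polynomially bounded Lipschitz constants. So polynomially many bits determine $Q$ to within $n^{-2}$ with high probability. Shortening each interval $[Q(\vout),Q(\vin))$ by this error at both ends keeps the threshold sets independent. It lowers $M$ by $\bigO(1/n)$, which the slack $L/2$ absorbs.

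\begin{proof}[Proof of Theorems~\ref{thm:main}(a) and~\ref{thm:bi}]
For Theorem~\ref{thm:main}(a), let $L=\lceil4\sqrt{kn^\delta}\rceil$. The loss $n^\delta k/L+1$ in Proposition~\ref{prop:lp} is then at most $L/2-1$, and Corollary~\ref{cor:frame} applies.

For Theorem~\ref{thm:bi}, let $L=\lceil n^\delta/\epsilon\rceil\le2n^\delta/\epsilon$. Apply Proposition~\ref{prop:lp} directly to each $G_R$, and return the most diverse output that has at least $(1-\epsilon)k-1$ points. Lemma~\ref{lem:cluster} with $R=R^*$ gives the guarantee.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

We have narrowed the approximability gap for AMMD from both sides. The guarantee $\frac1{6k}$ improves to $\Omega(1/(n^\delta\sqrt k))$ and to $\Omega((k\log n)^{-2/3})$, and a constant factor is impossible unless $\mathbf{P}=\mathbf{NP}$. Our results are theoretical. The algorithms are much slower than those of~\cite{kat}, and we have not implemented them.

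Two questions remain. The first is whether Theorem~\ref{thm:bi} can be made lossless, that is, whether an $n^{-\delta}$-approximation with exactly $k$ points exists for every $\delta>0$. By Theorem~\ref{thm:hard}, losing only a factor $o(\log n\log\log n)$ would also improve the bound of~\cite{even,seymour} for DFVS. The second is whether a guarantee $k^{-c}$ with $c<1$ can be achieved with no dependence on $n$. For $k=\bigO(\log^2n)$ we gain only an arbitrarily large constant factor.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:hard}}

Let $F$ be a digraph on $N$ vertices. Construct $F'$ by replacing each vertex $x$ with a path $x_1\to\dots\to x_L$, and each edge $xy$ with the edge $x_Ly_1$. Let $G$ have vertex set $V(F')\times\{1,\dots,NL\}$ and edges
\[
(p,a)\to(p,b)\ \text{ if } b<a,\qquad (p,a)\to(q,b)\ \text{ if } pq\in E(F')\text{ and } b\le a.
\]
The points of the AMMD instance are the vertices of $G$, with $d=\min\{\dist,L+1\}$. These distances satisfy the directed triangle inequality.

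Let $s\le N-1$ be the size of a minimum feedback vertex set $X$ of $F$, and put $k=L(N-s)$. The reduction tries all $N$ possible values of $s$ and returns the smallest feedback vertex set that it finds.

We first show that $R^*=L+1$. Remove from $F'$ the paths of the vertices in $X$. The remaining $k$ vertices induce an acyclic graph, so we can give them numbers $a(p)\in\{1,\dots,NL\}$ that increase along edges. Consider a path in $G$ from $(p,a(p))$ to $(q,a(q))$, where $p\ne q$. The second coordinate never increases along it, so $a(q)\le a(p)$. Its projection to $F'$ must therefore visit a removed vertex. It then enters some removed path at $x_1$ and leaves it from $x_L$, which takes at least $L+1$ edges. So the $k$ points $(p,a(p))$ have diversity $L+1$.

A $\frac1L$-approximation thus returns $k$ points with diversity greater than $1$. These points are independent in $G$. Their first coordinates are distinct, and their second coordinates increase strictly along the edges of $F'$. So the first coordinates induce an acyclic subgraph of $F'$ that misses exactly $Ls$ vertices. The vertices of $F$ whose paths contain a missing vertex form a feedback vertex set of size at most $Ls$. \qed

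\subsection{Proof of Lemma~\ref{lem:dense}}

Say that $P$ and $P'$ \emph{touch} if $P\Rightarrow P'$ or $P'\Rightarrow P$. Every segment touches itself. In round $j$, select the remaining segment for which the remaining segments touching it have the smallest total probability $p_j$. Remove all of these segments, and continue until none is left.

The selected segments do not touch each other. If there are at least $m$ of them, taking every second vertex of each gives an independent set of size at least $m\ell/2\ge k$.

Otherwise there are fewer than $m$ rounds, and $\sum_jp_j=1$. Each segment removed in round $j$ touches segments of total probability at least $p_j$. So two independent samples touch with probability at least $\sum_jp_j^2\ge1/m$. By symmetry, $\Pr[P\Rightarrow P']\ge\frac1{2m}$. \qed

\subsection{Proof of Lemma~\ref{lem:shifts}}

Draw the shifts independently from the exponential distribution with mean $3\ln n$. Each shift exceeds $6\ln^2n$ with probability $n^{-2}$.

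Fix a port $p$ and let $j=\lceil5\ln n\rceil$. We may assume $|\Pi|>j$. Condition on the $(j+1)$-st largest score at $p$ being $z$, and on the set of the $j$ centers with larger scores. By memorylessness, these $j$ scores are independent, and each exceeds $z+3\ln n$ with probability at least $1/e$. If one of them does, then at most $j$ centers are relevant. So $p$ has more than $j$ relevant centers with probability at most $(1-1/e)^j\le n^{-2}$.

Since $|\Pi|\le3n+2$, with probability at least $\frac12$ all shifts are at most $6\ln^2n$ and all ports have at most $j$ relevant centers. We redraw the shifts until this holds. The score of $p$ at $p$ is nonnegative, so every center $c$ relevant at $p$ satisfies $\rho(c,p)/\tau\le s_c+3\ln n\le9\ln^2n$. \qed

\end{document}
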